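\documentclass{amsart}

\title[Volume estimates for equiangular polyhedra]{A short proof of Atkinson's volume estimates for equiangular hyperbolic Coxeter polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RRR}{\mathcal{R}}

\begin{document}

\begin{abstract}
Atkinson bounded the volume of an equiangular hyperbolic Coxeter polyhedron above and below by linear functions of its number of vertices, and showed that the upper bounds are asymptotically sharp. A short proof of these results is given, with the same constants. The volume--area inequality behind the right-angled lower bounds is proved by averaging a function of one variable, and sharpness is shown by explicit examples.
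\end{abstract}

\maketitle

\section{Introduction}

By Andreev's theorem \cite{andreev}, a finite volume Coxeter polyhedron in $\HH^3$ is determined by its combinatorial type and its dihedral angles. When the angles are all equal, their common value is $\pi/2$ or $\pi/3$, and the volume depends only on that value and the $1$--skeleton. Atkinson \cite{atkinson} showed that the number of vertices determines the volume up to a bounded factor. His upper bounds have since been refined \cite{ve,abev}, and the possible ratios of volume to number of vertices are studied in \cite{ev}.

Atkinson's proof has three substantial inputs. The right-angled lower bounds rest on Miyamoto's inequality between the volume of a hyperbolic manifold and the area of its geodesic boundary \cite{miyamoto}. The lower bound for angle $\pi/3$ rests on the optimal density of horoball packings. Asymptotic sharpness rests on He's rigidity theorem for infinite disk patterns \cite{he}, combined with the convergence method of Rodin and Sullivan. None of these is assumed here.

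There are two main simplifications. The first is a direct proof of Miyamoto's inequality. As in Miyamoto's argument, which adapts the packing bounds of Rogers \cite{rogers} and B\"or\"oczky \cite{boroczky}, it starts from the fact that a ball touching three or four boundary planes cannot be small. However, no three-dimensional simplices are compared. The volume is bounded by an integral over the boundary whose integrand is an exact derivative in a natural radial coordinate, and what remains is an average over an interval. The second is that Atkinson's two infinite ideal disk patterns can be cut to finite size without being deformed. In particular, a square block of regular ideal octahedra proves sharpness in the ideal right-angled case.

The other ideas come from earlier work. The use of a cutoff to avoid the vertices of the cells in Section~\ref{S:lower} imitates Fejes T\'oth's treatment of circle packings \cite{ft}. The passage from Miyamoto's inequality to polyhedra by coloring faces is Atkinson's. So are the decomposition and the cube estimate in Section~\ref{S:upper}, which he modeled on an argument of Agol and D.~Thurston \cite{lackenby}; here the count is shortened by summing over edges. Section~\ref{S:lower3} carries out an idea of Rivin reported in \cite{atkinson}. The compact examples are the towers of L\"obell polyhedra of Repov\v{s} and Vesnin \cite{rv}, treated here without a volume formula.

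\section{Summary of results}

All polyhedra are convex and have finite volume. A polyhedron is \textit{$\pi/n$--equiangular} if each dihedral angle is $\pi/n$. Inspection of vertex links shows that for $n=2$ finite vertices have degree $3$ and ideal vertices have degree $4$, while for $n=3$ every vertex is ideal of degree $3$.

The Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$ is concave on $[0,\pi/2]$ and vanishes at both endpoints. The regular ideal octahedron and tetrahedron have volumes
$$V_8=8\Lambda(\pi/4)=3.66\ldots,\qquad V_3=2\Lambda(\pi/6)=3\Lambda(\pi/3)=1.01\ldots.$$

The following four statements are Theorems 2.2, 2.3, 2.4 and 2.6 of \cite{atkinson}.

\begin{theorem}\label{ideal}
Every ideal $\pi/2$--equiangular polyhedron $\PP$ with $N$ vertices satisfies
$$(N-2)\frac{V_8}{4}\leq\vol(\PP)\leq(N-4)\frac{V_8}{2}.$$
The regular ideal octahedron attains both bounds, and $\vol(\PP)/N\to V_8/2$ along a sequence of such polyhedra.
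\end{theorem}

\begin{theorem}\label{compact}
Every compact $\pi/2$--equiangular polyhedron $\PP$ with $N$ vertices satisfies
$$(N-8)\frac{V_8}{32}\leq\vol(\PP)<(N-10)\frac{5V_3}{8},$$
and $\vol(\PP)/N\to5V_3/8$ along a sequence of such polyhedra.
\end{theorem}

\begin{theorem}\label{mixed}
Every $\pi/2$--equiangular polyhedron $\PP$ with $N_\infty$ ideal and $N_F$ finite vertices satisfies
$$(4N_\infty+N_F-8)\frac{V_8}{32}\leq\vol(\PP)<(N_\infty-1)\frac{V_8}{2}+N_F\frac{5V_3}{8}.$$
\end{theorem}

\begin{theorem}\label{third}
Every $\pi/3$--equiangular polyhedron $\PP$ with $N>4$ vertices satisfies
$$N\frac{V_3}{3}\leq\vol(\PP)\leq(3N-14)\frac{V_3}{2}.$$
The regular ideal cube attains the upper bound, and $\vol(\PP)/N\to3V_3/2$ along a sequence of such polyhedra.
\end{theorem}

The lower bounds are proved in Sections~\ref{S:lower} and \ref{S:lower3}, the upper bounds in Section~\ref{S:upper}, and the sharpness claims in Section~\ref{S:seq}. Two classical facts about volume will be used; see \cite{milnor}.
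\begin{enumerate}
\item[(A)] In the upper half-space model, take a hemisphere and a right triangle in the bounding plane whose hypotenuse is a radius of the hemisphere. If the triangle has angle $\theta$ at the center, then the region over the triangle and above the hemisphere has volume $\Lambda(\theta)/2$.
\item[(B)] A tetrahedron has volume at most $V_3$, with equality only if it is regular and ideal.
\end{enumerate}
Beyond basic hyperbolic geometry and calculus, Theorem~\ref{ideal} needs only (A). The lower bound in Theorem~\ref{third} uses Brooks' theorem. The lower bounds in Theorems~\ref{compact} and \ref{mixed} use the four color theorem, as they do in \cite{atkinson}.

\section{Lower volume bounds for $\pi/2$--equiangular polyhedra}\label{S:lower}

Put $c=V_8/4\pi=0.29\ldots$. The lower bounds follow from the next inequality, which will be proved after two lemmas.

\begin{theorem}[Miyamoto]\label{miyamoto}
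Let $M$ be a complete hyperbolic $3$--manifold with totally geodesic boundary of finite area. Then $\vol(M)\geq c\cdot\area(\partial M)$.
\end{theorem}

The universal cover $X\subset\HH^3$ of $M$ is the complement of a locally finite family of open half-spaces with disjoint closures in $\HH^3$. For $x\in\partial X$, let $h(x)\in(0,\infty]$ be the supremum of the radii of the balls in $X$ that touch $\partial X$ at $x$, and put $t=\tanh h$. Each point of the open normal segment of length $h(x)$ at $x$ has $x$ as its only nearest boundary point. These segments are therefore disjoint, and
\begin{equation}\label{integral}
\vol(M)\geq\int_{\partial M}\Phi(t)\,dA,\qquad
\Phi(t)=\int_0^{\artanh t}\cosh^2 r\,dr=\frac{d}{dt}\left(\frac{t\artanh t}{2}\right).
\end{equation}

Fix a boundary plane $\Pi$, and let $\Pi_i$ be the others. In the hyperboloid model, denote their inward unit normals by $n$ and $n_i$, so that $c_i=-\langle n,n_i\rangle\geq1$. The ball of radius $r$ touching $\Pi$ at $x$ lies on the inner side of $\Pi_i$ when $\langle x\cosh r+n\sinh r,\,n_i\rangle\geq\sinh r$. Hence on $\Pi$,
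$$t=\min\Bigl(1,\ \inf_i t_i\Bigr),\qquad\text{where}\quad t_i(x)=\frac{\langle x,\,n_i+c_in\rangle}{1+c_i}>0.$$
Near a point where $t<1$, local finiteness shows that only finitely many $t_i$ matter.

The function $t_i$ is linear in $x$, and the vector $n_i+c_in$ is orthogonal to $n$ with square norm $1-c_i^2\leq0$. So either $t_i=\tau_i\cosh\rho$, where $\rho$ is the distance from a point $p_i\in\Pi$, or $t_i=e^\rho$, where $\rho$ is the signed distance from a horocycle centered at an ideal point $p_i$ of $\Pi$. In the second case put $\tau_i=0$.

\begin{lemma}\label{caps}
If $t(x)<1/2$, then $t_i(x)=t(x)$ for only one $i$. If $t(x)<1/\sqrt3$, then this holds for at most two $i$.
\end{lemma}

\begin{proof}
Suppose that the ball of radius $h(x)$ at $x$ touches $k$ boundary planes, counting $\Pi$. From its center, these planes are seen as $k$ disjoint open caps of angular radius $\theta$, where $\cos\theta=t(x)$. The unit vectors $e_1,\dots,e_k$ at the centers of the caps satisfy
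$$0\leq|e_1+\dots+e_k|^2\leq k+k(k-1)\cos2\theta.$$
Thus $2t(x)^2-1\geq-1/(k-1)$. This gives $t(x)\geq1/2$ if $k\geq3$, and $t(x)\geq1/\sqrt3$ if $k\geq4$.
\end{proof}

\begin{lemma}\label{triangle}
Let $L$ be a line in $\HH^2$ and let $p$ be a finite or ideal point outside its closure. Let $\sigma$ be signed distance along $L$ from the foot of the perpendicular from $p$. Given $1/2\leq t_0<1/\sqrt3$, let $I\subset L$ be the interval where $t_0\cosh\sigma<1/\sqrt3$, and measure each subset of $I$ by the area of its cone to $p$. Then the average of $\frac12\artanh(t_0\cosh\sigma)$ over $I$ is at least $c$.
\end{lemma}

\begin{proof}
By symmetry, take $\sigma\geq0$, and write $\cosh\sigma=1/\cos\beta$. Then $\beta$ ranges over $[0,b)$, where $\cos b=\sqrt3\,t_0$. In particular, $b\leq\pi/6$.

The right triangle with legs $a=d(p,L)\leq\infty$ and $\sigma$ has area $A$ given by
$$\tan(A/2)=\kappa\tanh(\sigma/2)=\kappa\tan(\beta/2),\qquad\kappa=\tanh(a/2)\leq1.$$
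So the weight $dA/d\beta=\kappa/\bigl(1-(1-\kappa^2)\sin^2(\beta/2)\bigr)$ is nondecreasing in $\beta$, as is the function being averaged. By Chebyshev's integral inequality, the weighted average is at least the unweighted one,
$$\frac12\int_0^1\artanh\left(\frac{\cos b}{\sqrt3\,\cos sb}\right)ds.$$
Since $\tan b\geq s\tan sb$, the integrand is nonincreasing in $b$. The average is therefore at least the value at $b=\pi/6$, which is $3J/2\pi$ with
$$J=\int_0^{\pi/6}\log\frac{2\cos\beta+1}{2\cos\beta-1}\,d\beta.$$

To evaluate $J$, put $K(z)=\int_0^z\log\cot u\,du$, so that $K(\pi/4)=2\Lambda(\pi/4)=V_8/4$. With $u=\beta/2$, the fraction in $J$ equals both $\cot u/\cot3u$ and $\cot(\pi/6-u)\cot(\pi/6+u)$. These two forms give
$$J=2K(\pi/12)-\tfrac23K(\pi/4)\qquad\text{and}\qquad J=2K(\pi/4)-2K(\pi/12).$$
Adding them yields $J=V_8/6$, so $3J/2\pi=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{miyamoto}]
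By \eqref{integral}, it is enough to divide $\partial M$ into pieces on which $\Phi(t)$ has average at least $c$.

The set $R_i=\{t=t_i\}\subset\Pi$ is closed and convex. Call it a \textit{cell} if it contains a point with $t<1/2$. A cell contains the whole disk or horodisk $D_i=\{t_i<1/2\}$, because $R_i\cap D_i$ is nonempty, closed in $D_i$, and open by Lemma~\ref{caps}. For $j\neq i$, the same lemma gives $t_j>t_i$ on $D_i$. So the set $\{t_i=t_j\}$ is empty or is a line missing $D_i$, and distinct cells have disjoint interiors. Outside the cells, $\Phi(t)\geq\Phi(1/2)>1/2>c$.

By convexity, each geodesic ray from $p_i$ meets the cell $R_i$ in a segment running from $p_i$ to a point $y\in\Pi$. Call this segment a \textit{spoke}. In polar or horocyclic coordinates about $p_i$, the area element is $\sinh\rho\,d\rho\,d\varphi$ or $e^\rho\,d\rho\,d\varphi$. In both cases it is a constant multiple of $dt_i\,d\varphi$. The average of $\Phi(t)$ along a spoke, with respect to area, is therefore
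\begin{equation}\label{spoke}
\frac{t(y)\artanh t(y)-\tau_i\artanh\tau_i}{2\,(t(y)-\tau_i)}\ \geq\ \frac12\artanh t(y).
\end{equation}
If $t(y)\geq1/\sqrt3$, this is at least $0.32>c$.

Suppose instead that $t(y)<1/\sqrt3$. The ray leaves $R_i$ at $y$, so $y$ lies on a line $L=\{t_i=t_j\}$, and $j$ is unique by Lemma~\ref{caps}. Along $L$ the Pythagorean theorem gives $t_i=t_0\cosh\sigma$, with $\sigma$ measured from the foot of the perpendicular from $p_i$. Since $L$ misses $D_i$, it follows that $t_0\geq1/2$. Let $I\subset L$ be the interval where $t_i<1/\sqrt3$. The set $R_i\cap I$ contains $y$ and is closed in $I$. It is also open in $I$, since by Lemma~\ref{caps} no third function equals $t$ there. Thus every point of $I$ is the end of a spoke. These spokes fill a triangle, on which $\Phi(t)$ has average at least $c$ by \eqref{spoke} and Lemma~\ref{triangle}.

Up to a null set, $\partial X$ has now been partitioned into triangles, spokes with $t(y)\geq1/\sqrt3$, and a set where $\Phi(t)>c$. Deck transformations preserve this partition. They act freely, so only the identity can preserve a spoke or a triangle, as it must fix the end of the spoke or the midpoint of $I$. The partition therefore descends to $\partial M$ with the same averages, and Fubini's theorem completes the proof.
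\end{proof}

\begin{corollary}\label{faces}
Let $\WW$ be a set of faces of a $\pi/2$--equiangular polyhedron $\PP$, no two of which have a common edge. Then $\vol(\PP)\geq c\cdot\area(\WW)$.
\end{corollary}

\begin{proof}
Let $G$ be the group generated by the reflections in the $k$ faces not in $\WW$. Because all angles are right, the translates of the faces in $\WW$ fit together into disjoint planes bounding the convex set $G\cdot\PP$. The abelianization $G\to(\ZZ/2)^k$ is injective on point stabilizers, so its kernel acts freely on $G\cdot\PP$. The quotient has volume $2^k\vol(\PP)$ and totally geodesic boundary of area $2^k\area(\WW)$. Now apply Theorem~\ref{miyamoto}.
\end{proof}

A face of $\PP$ with $m$ vertices, of which $m_F$ are finite, has area $(m-2)\pi-m_F\pi/2$. Summing and using Euler's formula gives
$$\area(\partial\PP)=2\pi(N_\infty+N_F-2)-\frac{3\pi}{2}N_F=\frac\pi2(4N_\infty+N_F-8).$$
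If $\PP$ is ideal, all degrees are even, so its faces have a checkerboard coloring. One color has area at least $\pi(N-2)$, and Corollary~\ref{faces} gives the lower bound in Theorem~\ref{ideal}. In general the faces can be colored with four colors so that faces with a common edge differ \cite{ah}. One color has at least a quarter of the total area, which gives the lower bounds in Theorems~\ref{compact} and \ref{mixed}.

\section{Lower volume bound for $\pi/3$--equiangular polyhedra}\label{S:lower3}

Let $\PP$ be $\pi/3$--equiangular with $N>4$ vertices. For a vertex $v$, let $\Delta_v\subset\PP$ be the convex hull of $v$ and its three neighbors.

\begin{lemma}\label{corner}
Each $\Delta_v$ is a regular ideal tetrahedron. If $v$ and $w$ are distinct and nonadjacent, then $\Delta_v$ and $\Delta_w$ have disjoint interiors. No face of $\PP$ is a triangle.
\end{lemma}

\begin{proof}
Put $v$ at infinity in the upper half-space model. Then $\PP$ lies over an equilateral triangle whose corners are the neighbors of $v$, so $\Delta_v$ is regular. Let $S$ be the hemisphere through the corners. The tetrahedron $\Delta_v$ lies on or above $S$. All vertices of $\Delta_w$ lie in the triangle, so $\Delta_w$ lies on or below $S$.

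Suppose that a face at $v$ is a triangle. The face across its bottom edge meets it at angle $\pi/3$, and so lies in $S$. Then $\PP=\Delta_v$, contrary to $N>4$.
\end{proof}

Brooks' theorem \cite{brooks} says that the vertices of a connected trivalent graph other than $K_4$ can be properly $3$--colored. Hence $\PP$ has at least $N/3$ pairwise nonadjacent vertices, and Lemma~\ref{corner} gives $\vol(\PP)\geq NV_3/3$.

\section{The upper volume bounds}\label{S:upper}

Let $\PP$ have all dihedral angles equal to $\alpha\in\{\pi/2,\pi/3\}$, and fix a vertex $o$. For a face $F$ and an edge $e$, let $o_F$ and $o_e$ be the orthogonal projections of $o$ to the plane of $F$ and the line of $e$. If the face or edge contains $o$, the projection is $o$.

The inward unit normals of a Coxeter polyhedron or polygon have pairwise nonpositive inner products, so the projection $x\mapsto x-\langle x,n\rangle n$ along one of them preserves all defining inequalities. Applied to $\PP$ and then to its faces, this shows that $o_F\in F$ and $o_e\in e$. Hence $\PP$ is tiled by the possibly degenerate tetrahedra
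$$T(v,e,F)=[\,o,\ o_F,\ o_e,\ v\,],$$
where $v$ is a vertex of $e$ and $e$ is an edge of $F$. Those for which $F$ contains $o$ are degenerate.

\begin{lemma}\label{edge}
Suppose that $o$ and $v$ are ideal, and that $e=F\cap F'$ is an edge at $v$ which does not end at $o$. Then $T(v,e,F)$ and $T(v,e,F')$ have total volume at most $\Lambda(\alpha/2)$, with equality if the plane through $o$ and $e$ bisects the dihedral angle. If $F$ or $F'$ contains $o$, the total volume is $\Lambda(\alpha)/2$.
\end{lemma}

\begin{proof}
The plane through $o$ and $e$ divides the dihedral angle into $\theta$ and $\alpha-\theta$. With $o$ at infinity, (A) shows that the total volume is $\frac12\bigl(\Lambda(\theta)+\Lambda(\alpha-\theta)\bigr)$. The claims follow from concavity and $\Lambda(0)=0$.
\end{proof}

\begin{lemma}\label{box}
If $v$ is a finite vertex, the six tetrahedra $T(v,e,F)$ have total volume at most $5V_3/8$. The inequality is strict if $o$ is finite, and the volume is zero if $o$ and $v$ lie on a common face.
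\end{lemma}

\begin{proof}
Use the Klein model centered at $v$, with the edges at $v$ along the positive axes, and write $o=(x,y,z)$. The six tetrahedra fill the box $[0,x]\times[0,y]\times[0,z]$. This is an eighth of the box with vertices $(\pm x,\pm y,\pm z)$, which is a union of five tetrahedra spanned by its vertices. Apply (B). If $o$ and $v$ share a face, then $xyz=0$.
\end{proof}

\begin{proposition}
The upper bounds in Theorems~\ref{ideal}--\ref{third} hold.
\end{proposition}

\begin{proof}
First let $\PP$ be ideal. Suppose that $a$ edges lie on no face containing $o$, and that $b$ edges lie on exactly one such face. The other edges end at $o$. Applying Lemma~\ref{edge} at both ends of each of the $a+b$ edges gives
\begin{equation}\label{ab}
\vol(\PP)\leq2a\,\Lambda(\alpha/2)+b\,\Lambda(\alpha).
\end{equation}
If $\alpha=\pi/2$, then $a+b=2N-4$ and $b\geq4$, so $\vol(\PP)\leq(2N-8)V_8/4$. If $\alpha=\pi/3$, then $a+b=3N/2-3$, and $b\geq6$ because no face is a triangle. So
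$$\vol(\PP)\leq(a+b/3)V_3\leq(3N/2-7)V_3.$$

Next let $\PP$ be compact. A compact right-angled polygon has at least five sides, so the three faces at $o$ contain at least $10$ vertices. By Lemma~\ref{box}, these vertices contribute nothing, and each of the others contributes less than $5V_3/8$. This proves the bound in Theorem~\ref{compact}. Since $50V_3/8>V_8/2$, it also covers the case $N_\infty=0$ of Theorem~\ref{mixed}.

If $N_\infty\geq1$, choose $o$ ideal. Every other ideal vertex contributes at most $4\Lambda(\pi/4)=V_8/2$, and every finite vertex contributes at most $5V_3/8$. At a neighbor of $o$ the inequality is strict: a finite neighbor contributes nothing, and at an ideal neighbor the edge to $o$ contributes nothing.
\end{proof}

\section{Sequences of polyhedra approaching the upper bounds}\label{S:seq}

For the regular ideal octahedron, $N=6$ and both bounds in Theorem~\ref{ideal} equal $V_8$. The regular ideal cube has $N=8$. It splits into four tetrahedra $\Delta_v$ and a central regular ideal tetrahedron, so its volume is $5V_3$, the upper bound in Theorem~\ref{third}. The following three propositions supply the required sequences. The upper half-space model is used throughout.

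\begin{proposition}
For each power of two $k$, there is an ideal $\pi/2$--equiangular polyhedron with $2k^2+2k+2$ vertices and volume $k^2V_8$.
\end{proposition}

\begin{proof}
The regular ideal octahedron is the convex hull of $\infty$ and the corners and center of a unit square. The union of a right-angled polyhedron with its mirror image in a face is again a right-angled polyhedron. Doubling repeatedly across vertical faces thus produces a right-angled polyhedron over a $k\times k$ square, made of $k^2$ octahedra. Its vertices are $\infty$, the $(k+1)^2$ corners of the unit squares, and their $k^2$ centers.
\end{proof}

\begin{proposition}
For each $k\geq2$, there is a $\pi/3$--equiangular polyhedron with $k^2+k+2$ vertices and volume $(3k^2-k)V_3/2$.
\end{proposition}

\begin{proof}
Divide an upward-pointing equilateral triangle $T$ into $k^2$ equilateral triangles of side $\sqrt3$. Erect a unit hemisphere on the circumcircle of each small upward-pointing triangle, and take the region over $T$ and above all these hemispheres.

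Over any point, the highest hemisphere is the one with the nearest center. So the face on a given hemisphere projects to its small triangle together with a third of each adjacent downward-pointing triangle. All vertices are therefore ideal. They are $\infty$, the $(k+1)(k+2)/2$ corners of the small triangles, and the $k(k-1)/2$ centers of the downward-pointing ones.

The three vertical edges have dihedral angle $\pi/3$. There are $b=3k$ other edges over $\partial T$. They project to chords of length $\sqrt3$, and so have angle $\pi/3$. The remaining $a=3k(k-1)/2$ edges project to chords of length $1$, so the vertical plane through such an edge divides its dihedral angle into two angles of $\pi/6$. Thus the polyhedron is $\pi/3$--equiangular, equality holds in \eqref{ab}, and the volume is $(a+b/3)V_3$.
\end{proof}

\begin{proposition}
For all large $n$, there is a compact $\pi/2$--equiangular polyhedron $\RRR_n$ with $2n(n+1)$ vertices, and $\vol(\RRR_n)/n^2\to5V_3/4$.
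\end{proposition}

\begin{proof}
Put $\gamma=\pi/n$, $r=\sqrt2\sin\gamma$ and $R=\sqrt{1-r^2}$. Define $\lambda>1$ by
$$|\lambda e^{i\gamma}-1|^2=r^2(1+\lambda^2),\qquad\text{that is,}\qquad\lambda+\lambda^{-1}=\frac{2\cos\gamma}{\cos2\gamma}.$$
For $0\leq j\leq n$, let row $j$ consist of the $n$ hemispheres of radius $\lambda^jr$ centered at the points $\lambda^je^{im\gamma}$ with $m\equiv j\pmod 2$. Let $\RRR_n$ be the region above all of them and between the two hemispheres centered at $0$ with radii $R$ and $\lambda^nR$. By the choice of constants, neighbors in the same row or in consecutive rows are orthogonal, and the two hemispheres centered at $0$ are orthogonal to rows $0$ and $n$, respectively.

As $n\to\infty$, one has $r\sim\sqrt2\gamma$ and $\lambda-1\sim\sqrt3\gamma$. Rescale so that a given small hemisphere has radius $1$. Uniformly in this choice, the nearby hemispheres approach unit hemispheres centered on a triangular lattice of side $\sqrt2$, and a nearby hemisphere centered at $0$ approaches the vertical plane through an end row. In the limit, the open disks cover the closed strips between rows, and any two of the planes not listed as orthogonal are a positive Euclidean distance apart. Both properties persist for large $n$. So $\RRR_n$ is a compact right-angled polyhedron with $n(n+1)+2$ faces, and hence $2n(n+1)$ vertices.

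The hemispheres of radii $\lambda^jR$ about $0$ cut $\RRR_n$ into $n$ congruent layers, and rotational symmetry cuts each layer into $n$ congruent sectors. After rescaling, a sector converges within a compact set to the part of the limit region over a fundamental domain of the lattice. Its volume thus tends to twice the volume over one lattice triangle. The region over such a triangle is the box of Lemma~\ref{box} with $o=\infty$, and $x=y=z$ by symmetry. It is therefore an eighth of a regular ideal cube, with volume $5V_3/8$.
\end{proof}

\end{document}
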